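\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Uniqueness of the nonnegative zero modes of passive advection
in a magnetohydrodynamic shell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The auxiliary passive field of a magnetohydrodynamic shell model is
studied for an arbitrary velocity of at most Kolmogorov size, perturbed
by an independent white-in-time component of arbitrarily small amplitude.
The main part of the velocity need not be Gaussian, Markovian or
reversible, and may have any correlation time. We prove that at every even
order there is exactly one nonnegative zero mode of polynomial growth, up
to normalization, even among structures that depend on time and on the
flow. For stationary flows we bound the second order moments from both
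sides, uniformly in the diffusivity. Up to constant factors, the forced
passive spectrum is the only nonnegative sequence that is preserved. The
trial invariant built on the active spectrum grows as a power of time.
\end{abstract}
\maketitle

Statistical conservation laws explain why the scaling of a passively
advected field does not depend on how it is forced \cite{fgv,bgk}. They
rest on the linearity of advection. In a shell model, with complex
amplitudes $\psi_n$ at wave numbers $k_n$ and random initial phases, the
unforced second order moments evolve as
\begin{equation}
\langle|\psi_n(t)|^2\rangle=\sum_m P_{nm}(t)\,\langle|\psi_m(0)|^2\rangle .
\end{equation}
Their sum decays, but a weighted sum
$\sum_n Z_n\langle|\psi_n(t)|^2\rangle$ may stay constant. The weight $Z$
is then called a zero mode, or a statistically preserved structure, and
the notion extends to higher orders. Such structures were found
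numerically in flows with a finite correlation time \cite{cv,arad}. It was
conjectured in \cite{arad} that they exist for generic flows and scale like
the forced correlation functions. A self-similar form of $P_{nm}(t)$, with
a decay as $1/t$, was inferred from simulations in \cite{cgp}.

In two-dimensional magnetohydrodynamics the active field and a passive
field obeying the same equation scale differently \cite{ccmv}. Ching
\emph{et al.} \cite{ccgp} proposed that the active field follows a
sub-leading zero mode of the passive problem. Gilbert and Mitra \cite{gm}
objected that the second order zero mode is unique. Their evidence was a
numerical collapse of the propagator. They noted that uniqueness can be
proved for a Kraichnan (Gaussian, white-in-time) velocity, and left the
generic case open.

Analytical work on zero modes of shell models has stayed at the Kraichnan
case \cite{wb,tm} or expanded around it \cite{amg}. Anomalous dissipation
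is proved for shell models with white noise \cite{bm}. In the continuum,
recent theorems give the Obukhov--Corrsin spectrum for Kraichnan-type flows
\cite{rowan}, and anomalous regularization and dissipation for transport
noise with a drift \cite{glp} and for Ornstein--Uhlenbeck flows \cite{lp}.
To our knowledge, none of these works establishes existence or uniqueness
of zero modes beyond the Kraichnan case.

Here we prove both, at all even orders, for the model of \cite{gm}. The
velocity is generic in the following sense: it is an arbitrary field
obeying a Kolmogorov-type bound, plus an independent white noise that may
be as weak as one likes. There is no expansion around the Kraichnan model.
The method adapts known ideas. These are Nash's observation that an
incompressible drift drops out of the $L^2$ balance \cite{nash}, the
boundary comparison of positive solutions of parabolic equations
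\cite{fgs}, and the combination of a Lyapunov function with a local lower
bound for non-conservative evolutions \cite{bcgm}. They have to be applied
to covariance matrices and to polynomials, because the shell energies obey
no closed equation.

Let $k_n=\lambda^n$ with $\lambda>1$. The passive field $a_n$ of \cite{gm}
obeys the same equation as the magnetic field $b_n$. Its ideal invariant is
$\sum_n k_n^{-\alpha}|a_n|^2$, with $\alpha>0$. In terms of
$\psi_n=k_n^{-\alpha/2}a_n$,
\begin{align}
\dot\psi_n={}&iA\,(k_{n+1}u^*_{n+1}\psi_{n+2}+k_{n-1}u_{n-1}\psi_{n-2})
+iB\,(k_{n+1}u_{n+2}\psi^*_{n+1}-k_nu_{n+1}\psi^*_{n-1})\nonumber\\
&+iC\,(k_nu^*_{n-1}\psi_{n+1}+k_{n-1}u_{n-2}\psi_{n-1})-\kappa k_n^2\psi_n ,
\label{model}
\end{align}
where $A=(\lambda^\alpha-1)^{-1}$, $B=-\lambda^{-\alpha/2}A$ and
$C=-\lambda^{\alpha/2}A$. We only use that $A,B,C$ are real and nonzero.
Fix $0<z<2$ and define the turnover times $\tau_n=k_n^{-z}$. Kolmogorov
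scaling corresponds to $z=2/3$. The velocity is
\begin{equation}
k_nu_n(t)=\tau_n^{-1}v_n(t)+\varepsilon\,\tau_n^{-1/2}\dot W_n(t),
\qquad |v_n(t)|\le M .
\label{vel}
\end{equation}
Here $M\ge1$ and $\varepsilon>0$ are arbitrary. The $W_n$ are independent
complex Brownian motions, taken in the Stratonovich sense. The field $v$ is
any measurable function obeying the bound, and if it is random it is
independent of $W$. We keep all shells $-\infty<n\le N$ and set $\psi_n=0$
for $n>N$. The last shell $N\ge0$ is the dissipative one,
\begin{equation}
M^{-1}\le\kappa k_N^2\tau_N\le M .
\label{cut}
\end{equation}

We regard $\psi$ as a vector of the real Hilbert space $\ell^2$, decaying
faster than any power of $\tau_n$ as $n\to-\infty$. The projection on shell
$n$ is $\Pi_n$, and $R(t,s)$ is the solution operator from time $s$ to time
$t$. The symbol $\E$ averages over $W$ at fixed $v$, while
$\langle\cdot\rangle$ averages over both. Positive constants $c,K$ may
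change from line to line. They depend on $\lambda,z,A,B,C,M,\varepsilon$
and on auxiliary parameters as these are introduced, but never on $N$,
$\kappa$, $v$, shells or times. We write $f\asymp g$ for $cg\le f\le Kg$.

For a given $v$ and an integer $p\ge1$, a \emph{zero mode of order $2p$} is
a family $Z(t,\psi)$, $t\ge0$, of homogeneous polynomials of degree $2p$ in
$\psi$ such that
\begin{equation}
Z(s,\psi)=\E\,Z\big(t,R(t,s)\psi\big),\qquad 0\le s\le t,
\label{zm}
\end{equation}
and which has polynomial growth: for some $d$,
\begin{equation}
|Z(t,\psi)|\le \mathrm{const}\,(1+t)^d
\Big[\sum_n(1+\tau_n)^d|\psi_n|^2\Big]^p .
\label{growth}
\end{equation}
It may depend on the whole history of $v$ and may contain any products of
amplitudes. Let $\psi^{\circ}$ be a unit vector on shell $0$. Our results
are the following.

\medskip\noindent
(I) \emph{For every $v$ and every $p\ge1$ the limit}
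\begin{equation}
Z^{(2p)}(s,\psi)=\lim_{T\to\infty}
\frac{\E|R(T,s)\psi|^{2p}}{\E|R(T,0)\psi^{\circ}|^{2p}}
\label{limit}
\end{equation}
\emph{exists and is a zero mode. Every nonnegative zero mode of order $2p$
is a multiple of it. If $\psi$ is supported on a single shell $m\ge0$, then
$Z^{(2p)}(0,\psi)\asymp\E|R(1,0)\psi|^{2p}$.}

\medskip\noindent
(II) \emph{Let $v$ be a stationary process, and let $P_{nm}(t)$ be the mean
of $|\psi_n(t)|^2$ for a unit initial amplitude on shell $m$ with uniform
random phase. For every $\beta\ge0$ and $t\ge\tau_m$,}
\begin{equation}
I_\beta(t)\equiv\sum_n k_n^{-\beta}P_{nm}(t)\asymp
k_m^{-\beta}\,(t/\tau_m)^{\beta/z-1}.
\label{Ibeta}
\end{equation}
\emph{Moreover, for all $n,m\le N$,}
\begin{equation}
\int_0^\infty P_{nm}(t)\,dt\asymp\min(\tau_n,\tau_m).
\label{green}
\end{equation}

\noindent
(III) \emph{Let $v$ be stationary. A nonzero sequence $Z_n\ge0$ has
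$Z_m^{-1}\sum_nZ_nP_{nm}(t)$ bounded above and away from zero, over all $m$
and $t\ge\tau_m$, if and only if $Z_n/\tau_n$ is bounded above and away
from zero.}
\medskip

With a white forcing on shell $0$, independent of the flow, the stationary
spectrum is proportional to $\int_0^\infty P_{n0}\,dt$. By
Eq.~(\ref{green}) it is of order $k_n^{-z}$ for $0\le n\le N$. Thus (III)
identifies the preserved sequence with the forced spectrum, as conjectured
in \cite{arad}, and shows that there is no other.

The proof has three parts. We first obtain a local lower bound,
Eq.~(\ref{harnack}), and a dissipation estimate, Eq.~(\ref{decay}). These
imply that the surviving field sits at the shells whose turnover time is of
the order of the elapsed time, Eq.~(\ref{carleson}). Finally we show that a
nonnegative zero mode must be comparable to the surviving moment,
Eq.~(\ref{key}).

We begin with the structure of Eq.~(\ref{model}). The terms containing
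$u_m$ define an antisymmetric operator $k_mX_m(u_m)$. On the variables
$(\psi^*_{m-2},\psi_{m-1},\psi_{m+1},\psi_{m+2})$ it acts as
\begin{equation}
X_m(u)=i\,(uS+u^*S^T),
\end{equation}
where the $4\times4$ matrix $S$ has subdiagonal
$(s_1,s_2,s_3)=(-B/\lambda,A,C\lambda)$ and zeros elsewhere. So $X_m$ is a
sum of three couplings $X_m^B,X_m^A,X_m^C$, joining the pairs $(m-2,m-1)$,
$(m-1,m+1)$ and $(m+1,m+2)$. Couplings to shells above $N$ are deleted.
Let $Y_\mu$ run over the operators $\varepsilon\tau_m^{-1/2}X_m(1)$ and
$\varepsilon\tau_m^{-1/2}X_m(i)$, $m\le N+1$. Then
\begin{equation}
d\psi=(L-\Gamma)\psi\,dt+\sum_\mu Y_\mu\psi\circ dW_\mu,\qquad
L(t)=\sum_m\tau_m^{-1}X_m(v_m(t)),\qquad \Gamma=\kappa\sum_nk_n^2\Pi_n ,
\label{sde}
\end{equation}
with independent real Brownian motions $W_\mu$. These operators are bounded
and $\sum_\mu\|Y_\mu\|^2<\infty$, also on $\ell^2$ spaces with power-law
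weights. The solution therefore exists in those spaces and has all moments.
The norm $|\psi(t)|$ is nonincreasing, and $\kappa k_n^2\le M/\tau_n$. The
covariance $\Sigma=\E\,\psi\psi^T$ obeys
\begin{equation}
\dot\Sigma=[L,\Sigma]-\Gamma\Sigma-\Sigma\Gamma
+\tfrac12\sum_\mu[Y_\mu,[Y_\mu,\Sigma]] .
\label{cov}
\end{equation}
The adjoint equation has the same form with $L$ replaced by $-L$. Hence any
second moment estimate valid for all $v$ also holds for $R^T$, which
corresponds to the reversed flow $-v(-t)$.

For weights $w_n$, put $Q=\sum_nw_n|\psi_n|^2$ and
$\delta_n=\max_{|l-n|\le4}|w_l-w_n|$. It\^o's formula gives
\begin{equation}
dQ=-2\kappa\sum_nk_n^2w_n|\psi_n|^2dt+D\,dt+\sum_\mu D_\mu\,dW_\mu ,
\label{balance}
\end{equation}
where $D=\psi\cdot([w,L]+\frac12\sum_\mu[[w,Y_\mu],Y_\mu])\psi$ and
$D_\mu=\psi\cdot[w,Y_\mu]\psi$. Since $X_m$ acts within two shells of $m$,
\begin{equation}
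|D|\le K\sum_n\frac{\delta_n}{\tau_n}|\psi_n|^2,\qquad
\sum_\mu D_\mu^2\le K\sum_n\frac{\delta_n}{\tau_n}|\psi_n|^2
\sum_l\delta_l|\psi_l|^2 .
\label{local}
\end{equation}
In particular, the energy flux between the shells below $l$ and the others
is at most $K\tau_l^{-1}\sum_{|n-l|\le4}\E|\psi_n|^2$ in absolute value.

The noise is used through one algebraic property.

\medskip\noindent
(G) \emph{For $n<N$, the Lie algebra generated by the $X_m(u)$ with
$n-5\le m\le n+2$ contains every antisymmetric operator on the two shells
$n,n+1$.}
\medskip

Indeed,
$[X_m(1),X_m(i)]=2i\,\mathrm{diag}(-s_1^2,s_1^2-s_2^2,s_2^2-s_3^2,s_3^2)$
is a rotation of phases. The rotation obtained from $X_{m-4}$ meets the
support of $X_m$ only at shell $m-2$, where its frequency is nonzero. Its
commutator with $X_m(u)$ is thus a nonzero multiple of $X_m^B(iu)$. Next,
$[X^B_m(1),X^B_m(i)]$ rotates the phases of shells $m-2$ and $m-1$. Its
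commutator with $X_m^A+X_m^C$ isolates $X_m^A$, and subtraction gives
$X_m^C$. Now $X^B_{n+2}$ and $X^C_{n-1}$ couple shell $n$ to shell $n+1$ by
arbitrary antilinear and complex linear maps. Together they give all real
couplings between these shells, which generate $\mathfrak{so}(4)$. This
proves (G).

It follows that all rotations of a block of two or more consecutive shells
are generated by nearby $X_m$. Also, every real operator on such a block is
a polynomial without constant term in nearby $X_m$. For a block of given
length only finitely many cases occur up to translation, so the constants
below are uniform.

The first estimate is a Harnack inequality. If $\tau_n$, $\tau_m$ and $t-s$
are within a fixed factor of each other, then for all vectors $\phi,\psi$,
\begin{equation}
\E\,[\phi\cdot R(t,s)\psi]^2\ge c\,|\phi_n|^2|\psi_m|^2 .
\label{harnack}
\end{equation}
Equivalently, $\Sigma(t)\ge c\,\tr[\Pi_m\Sigma(s)]\,\Pi_n$ as quadratic
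forms. In this form the inequality can be iterated. It is therefore enough
to treat $|n-m|\le1$, $s=0$ and $t=h\tau_m$ with $h$ small, obtaining a
constant proportional to a power of $h$. We choose units in which
$\tau_m=1$.

Let $U$ be the propagator of the It\^o drift
$G=L-\Gamma+\frac12\sum_\mu Y_\mu^2$. It is a contraction. Put
$\psi(r)=U(r,0)\psi$ and $\phi(r)=U(h,r)^T\phi$. The Wiener chaos expansion
of $R$ shows that the left side of Eq.~(\ref{harnack}) is at least
\begin{equation}
\sum_{k\ge2}\sum_{\mu_1,\dots,\mu_k}\int_{0<r_1<\dots<r_k<h}
\big[\phi(r_k)\cdot Y_{\mu_k}U(r_k,r_{k-1})\cdots
U(r_2,r_1)Y_{\mu_1}\psi(r_1)\big]^2dr_1\cdots dr_k .
\label{chaos}
\end{equation}
Let $F_1(r)$ and $F_2(r)$ be the maxima of $|Y_\mu\psi(r)|$ and
$|Y_\mu\phi(r)|$ over the indices $\mu$ in a fixed window around $m$. By
(G), the window can be chosen so that $F_1(r)\ge c|\psi_l(r)|$ and
$F_2(r)\ge c|\phi_l(r)|$ for $|l-m|\le5$.

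Fix the first time $r\in[0,h/3]$ and the last time $r'\in[2h/3,h]$ in
Eq.~(\ref{chaos}), and let $\mu,\mu'$ realize the two maxima. By (G) there
is a product $\mathcal Y$ of at most $k_0$ nearby noise operators, with
$k_0$ fixed, such that
\[
|Y_{\mu'}\phi(r')\cdot\mathcal Y\,Y_\mu\psi(r)|\ge cF_1(r)F_2(r').
\]
Inserting the propagators $U$ between the factors changes this number by at
most $KhF_1(r)F_2(r')$. To see this, remove them one at a time from the
right. Each then acts on a vector supported near $m$, where
$\|(U-1)\Pi_l\|\le Kh$. For small $h$, Eq.~(\ref{chaos}) is therefore at
least
\[
c\,h^{k_0}\int_0^{h/3}F_1^2\,dr\int_{2h/3}^hF_2^2\,dr .
\]
Since $G$ has range four, $|d\psi_m(r)/dr|\le KF_1(r)$. This gives
$\int_0^{h/3}F_1^2\,dr\ge ch|\psi_m|^2$. In the same way the second
integral is at least $ch|\phi_n|^2$, and Eq.~(\ref{harnack}) follows.

We next show that a fixed fraction of the energy of any shell is dissipated
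within a bounded number of turnover times,
\begin{equation}
\E|R(s+K\tau_m,s)\psi|^2\le|\psi|^2-c\,|\psi_m|^2 .
\label{loss}
\end{equation}
Take $s=0$. Add the source $\Pi_m$ to the right side of Eq.~(\ref{cov}),
start from $\Sigma(0)=0$, and put $\sigma_n=\tr\Pi_n\Sigma$ and
$\sigma_{N+1}=0$. The drift $L$ drops out of the Hilbert--Schmidt balance,
\begin{equation}
\frac12\frac{d}{dt}\|\Sigma\|_{HS}^2=\sigma_m-\mathcal D,\qquad
\mathcal D=\frac12\sum_\mu\|[Y_\mu,\Sigma]\|_{HS}^2+2\tr\Gamma\Sigma^2 .
\label{nash}
\end{equation}
If $J$ maps shell $n$ isometrically onto shell $n+1$ and vanishes elsewhere,
then $\sigma_n-\sigma_{n+1}=\tr J^T[J,\Sigma]$. By (G) and the Leibniz
rule, $\|[J,\Sigma]\|_{HS}^2\le K\tau_n\sum\|[Y_\mu,\Sigma]\|_{HS}^2$, with
$\mu$ near $n$. By Eq.~(\ref{cut}),
$\sigma_N^2\le K\tau_N\tr\Gamma\Sigma^2$. Hence
$\sum_n(\sigma_n-\sigma_{n+1})^2/\tau_n\le K\mathcal D$, and the
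Cauchy--Schwarz inequality gives $\sigma_n^2\le K\tau_n\mathcal D$.

Integrating Eq.~(\ref{nash}) now yields
$\int_0^T\mathcal D\,dt\le K\tau_mT$, and so
\[
\int_0^T\sigma_n\,dt\le KT\sqrt{\tau_n\tau_m}.
\]
Choose $T=\tau_l$ with $l<m$. For $n\ge l$ we sum this bound. For $n<l$ the
flux estimate gives $\sum_{n<l}\sigma_n(t)\le K\sqrt{T\tau_m}$ when
$t\le T$. Thus
\begin{equation}
\int_0^T\tr\Sigma\,dt\le KT^2\sqrt{\tau_m/T}.
\label{smalltrace}
\end{equation}
On the other hand,
$\tr\Sigma(t)\ge\int_0^t\E\|R(T,r)\Pi_m\|_{HS}^2\,dr$. If this integrand
exceeded $1$ for all $r\in[T/4,T/2]$, the left side of
Eq.~(\ref{smalltrace}) would be at least $T^2/8$. That is impossible when
$T/\tau_m$ is a large enough constant. So, for some such $r$, the
covariance $\Pi_m$, of trace $2$, loses at least one unit of energy between
$r$ and $T$. The energy lost is a positive linear function of the
covariance. By Eq.~(\ref{harnack}), the covariance at time $r$ of the
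solution issued from $\psi$ is at least $c|\psi_m|^2\Pi_m$. This proves
Eq.~(\ref{loss}). (Dissipation is also extracted from a large family of
initial data in \cite{lp}.)

Writing $e(t)=\E|\psi(t)|^2$ and integrating Eq.~(\ref{loss}) over the
starting time, we get
\begin{equation}
\int_s^t\E|\psi_m(r)|^2dr\le K\tau_m\,[e(s)-e(t+K\tau_m)] .
\label{occupation}
\end{equation}
This implies a power-law decay. There is $\gamma>0$ such that, if $\psi$ is
supported on shells with $\tau_n\le\tau$,
\begin{equation}
\E|R(s+t,s)\psi|^2\le K(\tau/t)^\gamma|\psi|^2 .
\label{decay}
\end{equation}
Indeed, take $s=0$ and $|\psi|=1$. Equation~(\ref{local}) with $w_n=\tau_n$
gives $\sum_n\tau_n\E|\psi_n(t)|^2\le\tau+K\int_0^te$. For $t\ge\tau$,
average the energy over $[t,2t]$. Use Eq.~(\ref{occupation}) on the shells
with $\tau_n\le\Lambda t$, and the last bound on the others. With
$t_+=(2+K\Lambda)t$, and $K$ independent of $\Lambda$,
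\[
e(t_+)\le K\Lambda\,[e(t)-e(t_+)]
+\frac1{\Lambda t}\Big(\tau+K\int_0^{2t}e\Big).
\]
Fix $\Lambda=2(1+4K)$ and $K'=2+K\Lambda$. Suppose that
$e(r)\le K'(\tau/r)^\gamma$ for $r\le2t$, with $\gamma\le1/2$. The last
term is then at most $\frac12K'(\tau/t)^\gamma$, so that
\[
e(t_+)\le\frac{K\Lambda+1/2}{K\Lambda+1}\,K'(\tau/t)^\gamma
\le K'(\tau/t_+)^\gamma
\]
if $\gamma$ is small enough. The supposed bound is trivial for
$r\le K'\tau$, and it extends to all $r$ by induction.

From now on $p$ is arbitrary. For $q\ge1$ define
\begin{equation}
\|\psi\|_T^2=\sum_n\big[1+(\tau_n/\theta T)^q\big]\,|\psi_n|^2 .
\end{equation}
These weights obey $\delta_n\le Kw_n\min(1,\tau_n/\theta T)$, with $K$
independent of $\theta$. Equations~(\ref{balance}) and (\ref{local}) then
give $d\,\E Q^p/dt\le K\,\E Q^p/\theta T$. We fix $\theta=\theta(p,q)\ge1$
so large that
\begin{equation}
\E\|R(t,s)\psi\|_T^{2p}\le2\|\psi\|_T^{2p}
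\qquad\text{for }0\le t-s\le2T .
\label{two}
\end{equation}
For $T\ge\tau_N$, let $j=j(T)$ be the shell with $T\le\tau_j<\lambda^zT$,
and let $\Pi^{(\ell)}$ project on the shells $|n-j|\le\ell$. Introduce the
seminorm
\[
\nu(\psi)=\big(\E\|R(2T,T)\psi\|_{2T}^{2p}\big)^{1/2p}\le2\|\psi\|_T .
\]
Shells far from $j$ contribute little to it. Given $\eta>0$, for every
sufficiently large $q$ there is an $\ell$ such that
\begin{equation}
\nu\big((1-\Pi^{(\ell)})\psi\big)\le\eta\,\|\psi\|_T .
\label{far}
\end{equation}

We check the two sides of the block separately. If $\psi$ is supported
where $\tau_n\ge2\theta T$, then
$\|\psi\|_{2T}^2\le2^{1-q}\|\psi\|_T^2$. By Eq.~(\ref{two}),
$\nu(\psi)\le2\cdot2^{(1-q)/2}\|\psi\|_T$, which is small for large $q$. If
$\psi$ is supported where $\tau_n\le T/\Lambda^2$, put
$\phi=R(T+T/\Lambda,T)\psi$. Then
$\|\phi\|_{2T}^2\le|\phi|^2+\Lambda^{-q}\|\phi\|^2_{T/\Lambda}$. Using
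$|\phi|\le|\psi|$ and Eqs.~(\ref{decay}) and (\ref{two}), we find
\[
\nu(\psi)^{2p}\le2\,\E\|\phi\|_{2T}^{2p}
\le K(\Lambda^{-\gamma}+\Lambda^{-pq})|\psi|^{2p},
\]
which is small for large $\Lambda$. This proves Eq.~(\ref{far}).

Consider the solution issued from $\psi\ne0$ at time $s\ge0$, and its three
moments
\[
e_-(T)=\E|\psi_{j(T)}(T)|^{2p}\ \le\ e(T)=\E|\psi(T)|^{2p}\ \le\
e_+(T)=\E\|\psi(T)\|_T^{2p}.
\]
Equation~(\ref{harnack}) and Jensen's inequality, conditionally on
$\psi(T)$, give
\begin{equation}
e_-(2T)\ge c_0\,e_-(T),
\label{doubling}
\end{equation}
where $c_0<1$ does not depend on $q$. They also give
$\E\|\Pi^{(\ell)}\psi(T)\|_T^{2p}\le Ke_-(2T)$. We combine this with
Eq.~(\ref{far}), taking $(2\eta)^{2p}\le c_0/2$, and obtain
\[
e_+(2T)\le\tfrac12c_0\,e_+(T)+Ke_-(2T).
\]
The ratio $e_+/e_-$ at time $2T$ is thus at most half its value at time
$T$, plus $K$. By Eqs.~(\ref{harnack}) and (\ref{two}) it is bounded on
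some interval $[T_1,2T_1]$. Iteration yields
\begin{equation}
e_+(T)\le K\,e_-(T)\qquad\text{for }T\ge T_0(s,\psi),
\label{carleson}
\end{equation}
with $K$ independent of $s$ and $\psi$. If $s=0$ and $\psi$ is supported on
shell $m$, the initial bound is uniform on $[\tau_m,2\tau_m]$, and we can
take $T_0=\tau_m$. Since Eq.~(\ref{carleson}) holds for all large $q$, it
holds for all $q\ge1$.

We come to the central estimate. Write
$\|Z\|_T=\sup_\phi|Z(T,\phi)|/\|\phi\|_T^{2p}$. Equation~(\ref{zm}) gives
at once
\begin{equation}
Z(s,\psi)\le\|Z\|_T\,e_+(T).
\label{upper}
\end{equation}
The converse holds at scales where $Z$ does not grow too fast. Given $K_1$,
for every sufficiently large $q$ there is $c>0$ with the following
property. If $Z\ge0$ obeys Eq.~(\ref{zm}) up to time $2T$, and
$T\ge2T_0(s,\psi)$, then
\begin{equation}
\|Z\|_{2T}\le K_1\|Z\|_T<\infty
\quad\Longrightarrow\quad
Z(s,\psi)\ge c\,\|Z\|_T\,e_+(T).
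\label{key}
\end{equation}
To prove it we normalize $\|Z\|_T=1$. We shall find a direction near shell
$j$ in which $Z$ is large, and show that the noise turns the surviving
field into that direction with a probability bounded below.

If a homogeneous polynomial $f$ of degree $2p$ is bounded by $\nu^{2p}$ for
some seminorm $\nu$, polarization gives
\begin{equation}
|f(\phi+\phi')-f(\phi)|\le K_p\,\nu(\phi')\,[\nu(\phi)+\nu(\phi')]^{2p-1},
\label{polar}
\end{equation}
where $K_p$ depends only on $p$. Take $\phi$ with $\|\phi\|_T=1$ and
$Z(T,\phi)\ge3/4$. By Eq.~(\ref{zm}), $0\le Z(T,\cdot)\le K_1\nu^{2p}$.
Choose $\eta\le1$ with $3^{2p-1}K_pK_1\eta\le1/4$, and then $q$ and
$\ell_1$ as in Eq.~(\ref{far}). Equation~(\ref{polar}) gives
$Z(T,\Pi^{(\ell_1)}\phi)\ge1/2$. The unit vector
$\chi=\Pi^{(\ell_1)}\phi/|\Pi^{(\ell_1)}\phi|$ thus has $Z(T,\chi)\ge1/2$
and $\|\chi\|_T\le K$. Applying Eq.~(\ref{polar}) with the norm
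$\|\cdot\|_T$, we find a constant $\delta\in(0,1)$ such that
\begin{equation}
Z(T,\phi')\ge1/4\qquad\text{whenever }\|\phi'-\chi\|_T\le\delta .
\label{ball}
\end{equation}

Next we locate the field at a time $t\in[3T/4,T]$. By
Eqs.~(\ref{doubling}) and (\ref{carleson}), $e_+(T/2)\le Ke(T)$, both for
the exponent $q$ and for $q+1$. On the shells $n<j-\ell$ the weight with
exponent $q$ is at most $K\lambda^{-z\ell}$ times the weight with exponent
$q+1$. By Eq.~(\ref{two}), these shells contribute at most
$K\lambda^{-pz\ell}e(T)$ to the moment of order $2p$. For the shells
$n>j+\ell$ we apply Eq.~(\ref{decay}) to the reversed flow, which gives
$\E\|\Pi_nR(t,T/2)\|_{HS}^2\le K(\tau_n/T)^\gamma$. We sum over $n$ and use
$|\psi(t)|\le|\psi(T/2)|$. Altogether, with $K$ independent of $\ell$,
\begin{equation}
\E\|(1-\Pi^{(\ell)})\psi(t)\|_T^{2p}\le K\lambda^{-z\gamma\ell}\,e(T).
\label{tight}
\end{equation}
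Put $\xi=\psi(t)$, $\Pi=\Pi^{(\ell)}$ and $r=|\Pi\xi|$, and let
$\mathcal G$ be the event $\|(1-\Pi)\xi\|_T\le\delta r/4$. On $\mathcal G$
we have $|\xi|\le2r$. Outside it,
$|\xi|\le(1+4/\delta)\|(1-\Pi)\xi\|_T$. Since $\E|\xi|^{2p}\ge e(T)$,
Eq.~(\ref{tight}) allows us to fix $\ell>\ell_1$ so that, for all these
$t$,
\begin{equation}
\E[r^{2p};\mathcal G]\ge2^{-2p-1}e(T)\ge c\,e_+(T).
\label{good}
\end{equation}

It remains to rotate $\Pi\xi$ into $r\chi$. Take $t=T-h\tau_j$ with $h$
small, and put $\Pi'=\Pi^{(\ell+7)}$. Let $\mathcal I$ be the finite set of
indices $\mu$ for which $Y_\mu$ acts within the range of $\Pi'$. Let $g$ be
the orthogonal operator solving
\[
dg=\sum_{\mu\in\mathcal I}Y_\mu g\circ dW_\mu,\qquad g(t)=1 .
\]
Denote by $\E'$ the average conditioned on $\xi$ and on the $W_\mu$ with
$\mu\in\mathcal I$. These noises cancel in the equation for $g^T\Pi'\psi$.
The remaining drift and quadratic variation rate are at most $K|\xi|/T$ and
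$K|\xi|^2/T$. The same noises are absent from Eq.~(\ref{balance}) for
$Q=\|(1-\Pi')\psi\|_T^2$, whose drift is at most $K(Q+|\xi|^2)/T$. For
small $h$ it follows that
\begin{align*}
\E'|\Pi'\psi(T)-g(T)\Pi'\xi|^2&\le Kh|\xi|^2,\\
\E'\|(1-\Pi')\psi(T)\|_T^2&\le2\|(1-\Pi')\xi\|_T^2+Kh|\xi|^2 .
\end{align*}
Let $O$ be a rotation of the range of $\Pi$, extended by the identity, with
$O\Pi\xi=r\chi$. Then $O\Pi'\xi=r\chi+(\Pi'-\Pi)\xi$, and the two bounds
give
\begin{equation}
\E'\|\psi(T)-r\chi\|_T^2\le4\|(1-\Pi)\xi\|_T^2
+K\big(h+\|g(T)-O\|^2\big)|\xi|^2 .
\label{steer}
\end{equation}
Fix $h$ so small that the right side is at most $\delta^2r^2/2$ when
$\mathcal G$ occurs and $\|g(T)-O\|^2\le h$.

By the support theorem \cite{sv}, the support of the law of $g(T)$ is the
closure of the set of endpoints of the same equation with the noises
replaced by arbitrary controls. It contains the group generated by the
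$\exp(sY_\mu)$, $\mu\in\mathcal I$, and hence, by (G), every rotation $O$.
These rotations form a compact set. Up to a shift of shells, the law of
$g(T)$ is one of finitely many, according to the distance from $j$ to $N$.
So the event $\|g(T)-O\|^2\le h$ has probability at least $c$, uniformly in
$O$, $T$ and $N$.

By Eq.~(\ref{steer}) and Chebyshev's inequality, given $\xi$ in
$\mathcal G$ we have $\|\psi(T)-r\chi\|_T\le\delta r$ with probability at
least $c/2$. In that case $Z(T,\psi(T))\ge r^{2p}/4$ by Eq.~(\ref{ball}).
Since $Z\ge0$, Eqs.~(\ref{zm}) and (\ref{good}) prove Eq.~(\ref{key}).

We can now prove (I), beginning with uniqueness. Let $Z_1,Z_2$ be
nonnegative zero modes whose sum $\bar Z$ is not zero. By
Eq.~(\ref{growth}) with $q\ge d$, $\|\bar Z\|_T$ grows at most like
$T^{d(p+1)}$. Take $K_1>2^{d(p+1)+1}$ and a corresponding $q\ge d$. There
are then arbitrarily large $T$ with
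$\|\bar Z\|_{2T}\le\frac12K_1\|\bar Z\|_T$.

Let $Z$ be any zero mode with $0\le Z\le\bar Z$. At each of these times,
one of $Z$ and $\bar Z-Z$ has norm at least $\frac12\|\bar Z\|_T$, and
therefore satisfies the hypothesis of Eq.~(\ref{key}). One of the two does
so along an unbounded sequence. Comparing Eq.~(\ref{key}) for it with
Eq.~(\ref{upper}) for $\bar Z$, we find that, for all $s$ and $\psi$ at
once,
\begin{equation}
Z\ge\tfrac12c\,\bar Z\qquad\text{or}\qquad\bar Z-Z\ge\tfrac12c\,\bar Z .
\label{alternative}
\end{equation}
Let $r_-$ and $r_+$ be the best constants in
$r_-\bar Z\le Z_1\le r_+\bar Z$. If $r_-<r_+$, then
Eq.~(\ref{alternative}) applied to $Z=(Z_1-r_-\bar Z)/(r_+-r_-)$ improves
one of them, which is impossible. So $Z_1$ and $Z_2$ are proportional.

For existence, let $Z_{T'}$ be the ratio in Eq.~(\ref{limit}) at a finite
final time $T'\ge2$. It obeys Eq.~(\ref{zm}) up to $T'$, and
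$Z_{T'}(0,\psi^\circ)=1$. Take $K_1=2/c_0$, write $c_0=2^{-d_0}$, and put
$y(T)=\|Z_{T'}\|_T\,e_-^\circ(T)$, where $e_-^\circ$ refers to the solution
issued from $\psi^\circ$. For $2\le T\le T'/2$, either Eq.~(\ref{key})
applies and gives $y(T)\le K$, or Eq.~(\ref{doubling}) gives
$y(T)\le y(2T)$. As $y(T')\le1$, we have $y(T)\le K$ at all times
$T=T'/2^i\ge2$. Since $e_-^\circ(T)\ge cT^{-d_0}$, Eq.~(\ref{two}) yields
\begin{equation}
0\le Z_{T'}(t,\psi)\le K(1+t)^{d_0}\|\psi\|_{\max(t,1)}^{2p},
\qquad 0\le t\le T' .
\label{apriori}
\end{equation}
By Eq.~(\ref{polar}) these polynomials are equicontinuous at each $t$.
Every sequence $T'\to\infty$ therefore has a subsequence along which they
converge at all integer times. Dominated convergence in Eq.~(\ref{zm})
gives convergence at all times, and shows that the limit is a zero mode. It
is nonnegative and equals $1$ at $(0,\psi^\circ)$. By uniqueness all these
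limits coincide, which proves Eq.~(\ref{limit}).

The limit $Z$ satisfies $\|Z\|_2\ge c$ by Eq.~(\ref{upper}), and
$\|Z\|_T\le KT^{d_0}$ by Eq.~(\ref{apriori}). Since $K_1=2^{d_0+1}$, the
first time $T=2^i\ge2$ at which $\|Z\|_{2T}\le K_1\|Z\|_T$ is bounded by a
constant, and $\|Z\|_T\asymp1$ there. For $\psi$ supported on a shell
$m\ge0$, Eqs.~(\ref{upper}) and (\ref{key}) give $Z(0,\psi)\asymp e_+(T)$.
By Eqs.~(\ref{doubling}) and (\ref{carleson}), $e_+(T)\asymp e(1)$. This
completes the proof of (I).

To prove (II) we take $p=1$ and average over $v$. Let
$S_m(t)=\sum_nP_{nm}(t)$, a nonincreasing function. For $t\ge\tau_m$,
Eqs.~(\ref{doubling}) and (\ref{carleson}) with $q\ge\beta/z$ give
\begin{equation}
I_\beta(t)\asymp t^{\beta/z}S_m(t),\qquad
S_m(2t)\asymp S_m(t)\asymp P_{j(t)m}(t).
\label{reduce}
\end{equation}
Together with Eq.~(\ref{harnack}), this shows that for $j\le m$,
\begin{equation}
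P_{jm}(t)\asymp S_m(\tau_j)\qquad\text{when }2\tau_j\le t\le3\tau_j .
\label{peak}
\end{equation}
Equation~(\ref{Ibeta}) will follow once we show
$S_m(\tau_j)\asymp\tau_m/\tau_j$ for $j\le m$.

Let $\tilde P$ be the propagator of the reversed flow. Since
$P_{nm}(t)=\frac12\langle\|\Pi_nR(t,0)\Pi_m\|_{HS}^2\rangle$ and $v$ is
stationary, $P_{nm}(t)=\tilde P_{mn}(t)$. Equation~(\ref{occupation}),
applied to both flows, gives the upper bound in Eq.~(\ref{green}). With
Eq.~(\ref{peak}) it gives $S_m(\tau_j)\le K\tau_m/\tau_j$.

For the lower bound, start the reversed flow on shell $j$. By
Eq.~(\ref{loss}) it dissipates an energy at least $c$ before the time
$t_1=K\tau_j$. By Eq.~(\ref{occupation}), the part dissipated on the shells
$n<l$ is at most
\[
K\sum_{n<l}\kappa k_n^2\tau_n\le K\lambda^{-(2-z)(N-l)} .
\]
This is below $c/2$ for $l=\min(m,N-\ell_0)$, with $\ell_0$ a suitable
constant. If $j<l$, the rest has to cross to the shells $n\ge l$, and the
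flux estimate gives
\[
\sum_{|n-l|\le4}\int_0^{t_1}P_{jn}(t)\,dt\ge c\,\tau_l\ge c\,\tau_m .
\]
We apply Eq.~(\ref{harnack}) at the end of the time interval, and then,
using stationarity, at its beginning. For these $n$ and $t$ this gives
\[
P_{jn}(t)\le KP_{jn}(2t_1)\le KP_{jm}(2t_1+\tau_m)\le KS_m(\tau_j).
\]
Hence $S_m(\tau_j)\ge c\,\tau_m/\tau_j$. If $l\le j\le m$, then
$\tau_j\asymp\tau_m$ and the same bound follows directly from
Eq.~(\ref{harnack}). This proves Eq.~(\ref{Ibeta}). Integrating
Eq.~(\ref{peak}) gives the lower bound in Eq.~(\ref{green}) for $n\le m$,
and reversal gives it for $n\ge m$.

The ``if'' part of (III) is Eq.~(\ref{Ibeta}) with $\beta=z$. For the
converse put $\zeta_n=Z_n/\tau_n$, and let constants depend also on the
assumed bounds. For $n\le m$, Eq.~(\ref{peak}) gives
$Z_m\ge cZ_nP_{nm}(2\tau_n)\ge c\,\zeta_n\tau_m$, that is,
$\zeta_n\le K\zeta_m$. For any $l$ and $m$ we then have
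\[
cZ_m\le\sum_nZ_nP_{nm}(t)\le K\zeta_l\,I_z(t)+S_m(t)\max_{l<n\le N}Z_n .
\]
As $t\to\infty$, $I_z(t)$ stays below $K\tau_m$ and $S_m(t)$ tends to zero.
So $\zeta_m\le K\zeta_l$ for all $l$ and $m$, which proves (III).

We return to the active field. In the variables $\psi_n$ its Kolmogorov
spectrum is $k_n^{-\alpha}\langle|b_n|^2\rangle\sim k_n^{-\alpha-2/3}$.
With $z=2/3$, Eq.~(\ref{Ibeta}) shows that the trial invariant built on
this spectrum grows like $t^{3\alpha/2}$. For the value $\alpha=2$ used in
\cite{gm}, this is $t^3$. At higher orders, let $Z_m^{(2p)}$ be the average
of $Z^{(2p)}(0,\psi)$ over $v$ and over the phase of a unit amplitude on
shell $m\ge0$. By (I), (II) and Jensen's inequality,
\begin{equation}
Z^{(2)}_m\asymp k_m^{-z},\qquad Z_m^{(2p)}\ge c\,k_m^{-pz}.
\end{equation}
If $\alpha>z$ and the moments of $b_m$ are bounded, the active structure
function $k_m^{-p\alpha}\langle|b_m|^{2p}\rangle$ is smaller by a power of
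$k_m$. No nonnegative zero mode then has the active scaling, at any even
order.

Positivity cannot be omitted, even at second order in the Kraichnan case.
For $v=0$, the adjoint of Eq.~(\ref{cov}) closes on the forms
$\sum_nZ_n|\psi_n|^2$, and such a form is a solution of Eq.~(\ref{zm}) when
\begin{equation}
\sum_{l\le N}\omega_{nl}(Z_l-Z_n)=2\kappa k_n^2Z_n .
\end{equation}
The nonzero rates are symmetric, with
$\omega_{n,n+1}=2\varepsilon^2(s_1^2/\tau_{n+2}+s_3^2/\tau_{n-1})$ and
$\omega_{n,n+2}=2\varepsilon^2s_2^2/\tau_{n+1}$. The equation at shell $n$
determines $Z_{n-2}$, so $Z_N$ and $Z_{N-1}$ are free. The solutions grow
at most geometrically as $n\to-\infty$, and thus form a two-dimensional
space of zero modes. By (I), those not proportional to $Z^{(2)}$ change
sign. The uniqueness asserted in \cite{gm} must therefore be understood
among nonnegative structures. This is the relevant class for a comparison
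with the even order moments of the active field.

In summary, the nonnegative zero mode of each even order is unique for the
velocities (\ref{vel}), and at second order it has the scaling of the
forced passive field. Two limitations remain. The bound on $v$ is not known
to hold, uniformly in the viscosity, for solutions of the
magnetohydrodynamic shell equations. And our constants are not uniform as
$\varepsilon\to0$. Some nondegeneracy is needed, since for $v=0$ and
$\varepsilon=0$ there is no cascade and (II) is false. For a completely
arbitrary velocity we have only H\"older's inequality,
$I_\beta\le I_0^{1-\beta/\beta'}I_{\beta'}^{\beta/\beta'}$ for
$0<\beta<\beta'$. It shows that at most one positive exponent can be
preserved when the energy $I_0$ tends to zero, but it gives neither the
existence of that exponent nor its value.

\begin{thebibliography}{99}
\bibitem{fgv} G. Falkovich, K. Gaw\c{e}dzki, and M. Vergassola,
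Rev. Mod. Phys. \textbf{73}, 913 (2001).
\bibitem{bgk} D. Bernard, K. Gaw\c{e}dzki, and A. Kupiainen,
J. Stat. Phys. \textbf{90}, 519 (1998).
\bibitem{cv} A. Celani and M. Vergassola,
Phys. Rev. Lett. \textbf{86}, 424 (2001).
\bibitem{arad} I. Arad, L. Biferale, A. Celani, I. Procaccia, and
M. Vergassola, Phys. Rev. Lett. \textbf{87}, 164502 (2001).
\bibitem{cgp} Y. Cohen, T. Gilbert, and I. Procaccia,
Phys. Rev. E \textbf{65}, 026314 (2002).
\bibitem{ccmv} A. Celani, M. Cencini, A. Mazzino, and M. Vergassola,
Phys. Rev. Lett. \textbf{89}, 234502 (2002).
\bibitem{ccgp} E. S. C. Ching, Y. Cohen, T. Gilbert, and I. Procaccia,
Phys. Rev. E \textbf{67}, 016304 (2003).
\bibitem{gm} T. Gilbert and D. Mitra,
Phys. Rev. E \textbf{69}, 057301 (2004).
\bibitem{wb} A. Wirth and L. Biferale, Phys. Rev. E \textbf{54}, 4982
(1996); R. Benzi, L. Biferale, and A. Wirth,
Phys. Rev. Lett. \textbf{78}, 4926 (1997).
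\bibitem{tm} S. Thalabard and A. A. Mailybaev, J. Stat. Phys.
\textbf{191}, 131 (2024); A. A. Mailybaev and S. Thalabard,
arXiv:2605.26359.
\bibitem{amg} K. H. Andersen and P. Muratore-Ginanneschi,
Phys. Rev. E \textbf{60}, 6663 (1999).
\bibitem{bm} D. Barbato and F. Morandin,
Nonlinearity \textbf{26}, 1919 (2013).
\bibitem{rowan} K. Rowan, arXiv:2512.02853.
\bibitem{glp} L. Galeati, E. Luongo, and U. Pappalettera, arXiv:2609.25897.
\bibitem{lp} E. Luongo and U. Pappalettera, arXiv:2612.40727.
\bibitem{nash} J. Nash, Amer. J. Math. \textbf{80}, 931 (1958).
\bibitem{fgs} E. B. Fabes, N. Garofalo, and S. Salsa,
Illinois J. Math. \textbf{30}, 536 (1986).
\bibitem{bcgm} V. Bansaye, B. Cloez, P. Gabriel, and A. Marguet,
J. London Math. Soc. \textbf{106}, 2459 (2022).
\bibitem{sv} D. W. Stroock and S. R. S. Varadhan, in \emph{Proceedings of
the Sixth Berkeley Symposium on Mathematical Statistics and Probability},
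Vol.~3 (University of California Press, Berkeley, 1972), p.~333.
\end{thebibliography}

\end{document}
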